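\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{master}{Master}[section]
\newtheorem{prop}[master]{Proposition}
\newtheorem{thm}[master]{Theorem}
\newtheorem{fact}[master]{Fact}
\newtheorem{lem}[master]{Lemma}
\newtheorem{cor}[master]{Corollary}
\newtheorem{question}[master]{Question}
\numberwithin{equation}{section}

\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Ury}{\mathbb{U}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Generic norms without back-and-forth]{Generic norms on countable abelian groups without back-and-forth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doucha proved that if a countable abelian group $G$ satisfies $G\cong\bigoplus_\Nat G$, then comeager many invariant metrics on $G$ have one and the same completion. We give a one-page proof: a typical pair of invariant metrics on $G$ extends to an invariant metric on $G\oplus G$ in which both summands are dense.

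The argument also determines exactly which countable abelian groups have a generic completion, and shows that this completion depends only on the exponent. A short proof of Doucha's theorem on groups isometric to the Urysohn space is included.
\end{abstract}
\maketitle

\section*{Introduction}
Continuing the work of Melleray and Tsankov \cite{MeTs} on extreme amenability, Doucha \cite{Do} studied the invariant metrics on a countable abelian group that are typical in the sense of Baire category. Our purpose is to give a simple proof of his main theorem, Theorem \ref{intro2} below. We also treat the other theorem of \cite{Do}. The two proofs are independent.

\subsection*{The Urysohn space}
Cameron and Vershik \cite{CaVe} turned $\Int$ into a copy of the rational Urysohn space by means of an invariant metric, and Niemiec \cite{Ni} did the same for $\bigoplus_\Nat\Rat/\Int$. Both groups are \emph{unbounded}, that is, no positive integer annihilates them. This is all that is needed.

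\begin{thm}[{\cite[Theorem 0.1]{Do}}]\label{intro1}
Let $G$ be an unbounded countable abelian group. Among the invariant metrics on $G$, those isometric to the rational Urysohn space are dense, and those whose completion is isometric to the Urysohn space form a dense $G_\delta$ set.
\end{thm}

Here we keep Doucha's idea, condense his extension step, and replace his induction by the Baire theorem.

\subsection*{Generic completions}
The main theorem concerns the completion as a metric group, and not only as a metric space.

\begin{thm}[{\cite[Theorems 0.2 and 3.10]{Do}}]\label{intro2}
If $G$ is a countable abelian group and $G\cong\bigoplus_\Nat G$, then the completions of $G$ with respect to comeager many invariant metrics are isometrically isomorphic to one another.
\end{thm}

The proof in \cite{Do} formulates an approximate extension property in terms of a countable family of test norms. It shows that the property is $G_\delta$, that it is dense (by an inductive construction), and that it determines the completion (by an approximate back-and-forth in the style of Kubi\'s and Solecki \cite{KuSo}). Recently Codenotti and Lupini \cite{CoLu} treated the groups $\bigoplus_\Nat\Rat/\Int$ and $\bigoplus_\Nat\Int/N\Int$. They too use an extension property, and they obtain uniqueness from a criterion of Niemiec \cite{Ni}.

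We use no extension property and construct no isomorphism. Instead we make two observations about invariant metrics on $G\oplus G$.
\begin{enumerate}
\item Restriction to the two summands takes comeager sets of metrics to comeager sets of pairs of metrics.
\item For a typical metric, both summands are dense.
\end{enumerate}
So the two members of a typical pair have the same completion, and the Kuratowski--Ulam theorem finishes the proof. The complete argument consists of Lemma \ref{category}, Proposition \ref{glue}, Lemma \ref{dense} and the proof of Theorem \ref{main}. It quotes only textbook facts about Baire category.

Restriction maps that preserve category are an established tool for generic group actions. Melleray and Tsankov \cite{MeTs}, who trace them to King \cite{Ki} and Ageev, use them to transfer generic properties between representations of $\Int$ and of $\Int^d$. What we add is the restriction to two summands at once, which yields uniqueness of the generic object.

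Only the second observation uses the hypothesis on $G$, and it holds more widely. This leads to a full classification. We assign exponent $0$ to unbounded groups.

\begin{thm}\label{intro3}
A countable abelian group $G$ has a generic completion, in the sense of Theorem \ref{intro2}, if and only if for every $k\geq1$ the subgroup $kG$ is trivial or infinite. The generic completion then depends only on the exponent of $G$.
\end{thm}

In particular $\Int$, $\Rat$ and $\bigoplus_\Nat\Rat/\Int$ have a common generic completion. This answers the question in \cite[Remark 3.11]{Do}. Together with \cite[Theorem 3.2]{CoLu}, it also confirms the expectation of \cite[Remark 3.16]{Do}, recorded as open in \cite[Remark 3.3]{CoLu}, that Niemiec's groups $\Gr_\infty(N)$ are the only non-trivial generic completions.

\section{Definitions and preliminaries}
Groups are abelian and, except for completions, countable. A \emph{norm} on $G$ is a symmetric subadditive function $\lambda:G\to[0,\infty)$ that vanishes exactly at $0$. We identify it with the invariant metric $\lambda(x-y)$ and write $\overline{(G,\lambda)}$ for the completion. The norms form a non-empty $G_\delta$ subset $\NN_G$ of $\Rea^G$, hence a Polish space. The sets
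\[
U(\lambda,F,\eps)=\{\lambda'\in\NN_G:|\lambda'(x)-\lambda(x)|\leq\eps\text{ for all }x\in F\},
\]
with $F\subseteq G$ finite and symmetric and $\eps>0$, are a neighborhood base at $\lambda$.

If $p:G\to[0,\infty]$ is symmetric, subadditive and vanishes exactly at $0$, then $\min\{p,M\}$ is a norm for every real $M>0$. In particular, bounded norms are dense in $\NN_G$. For $F$ finite and symmetric and $s\in\langle F\rangle$, let $|s|_F$ be the least number of elements of $F$ with sum $s$. This is a norm on $\langle F\rangle$ with finite balls.

Besides the Baire theorem, we use the following.

\begin{fact}[{\cite[21.6, 8.26 and 8.41]{Ke}}]\label{dst}
Let $X$ and $Y$ be Polish spaces.
\begin{enumerate}[\upshape(a)]
\item A continuous image in $Y$ of a Polish space has the Baire property. Hence it is either comeager, or meager in some non-empty open set.
\item \textup{(Kuratowski--Ulam)} If $R\subseteq X\times Y$ is comeager, then for comeager many $x$ the section $\{y:(x,y)\in R\}$ is comeager.
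\end{enumerate}
\end{fact}

The next lemma is well known; compare \cite[Appendix A]{MeTs}.

\begin{lem}\label{category}
Let $r:X\to Y$ be a continuous surjection of Polish spaces such that the image of every non-empty open set has non-empty interior. Then $r$ takes comeager sets to comeager sets.
\end{lem}
\begin{proof}
Preimages of dense open sets are dense and open, so preimages of meager sets are meager. Let $D\subseteq X$ be a dense $G_\delta$. If $r(D)$ is not comeager, then $r(D)\cap V$ is meager for some non-empty open $V$, by Fact \ref{dst}(a). Then $D\cap r^{-1}(V)$ is meager. This contradicts the Baire theorem, as $r^{-1}(V)$ is open and non-empty.
\end{proof}

\section{Groups isometric to the Urysohn space}
Let $A$ be a non-empty finite subset of a metric space $(X,d)$. We call $f:A\to(0,\infty)$ \emph{Kat\v etov} if $|f(a)-f(b)|\leq d(a,b)\leq f(a)+f(b)$ for all $a,b\in A$. A point $x$ \emph{realizes} $f$ if $d(x,a)=f(a)$ for all $a\in A$. We use the standard characterizations of the Urysohn space $\Ury$ and of its rational version $\Rat\Ury$; see \cite[Chapter 5]{Pe} and \cite{Me}.

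\begin{fact}\label{ury}
Let $X$ be a non-empty countable metric space.
\begin{enumerate}[\upshape(a)]
\item If its distances are rational, then $X$ is isometric to $\Rat\Ury$ if and only if every rational-valued Kat\v etov function is realized in $X$.
\item The completion of $X$ is isometric to $\Ury$ if and only if every Kat\v etov function is realized in $X$ up to an arbitrarily small error.
\end{enumerate}
\end{fact}

Rational-valued functions suffice in (b) as well. Indeed, for $C>\operatorname{diam}A$ and $0<t<1$ the function $(1-t)f+tC$ satisfies the Kat\v etov inequalities strictly when $a\neq b$, so it can be perturbed to a rational one.

Let $\QQ_G$ be the set of rational-valued norms on $G$, as a closed subspace of $\Rat^G$ with $\Rat$ \emph{discrete}. It is Polish. The inclusion $\QQ_G\to\NN_G$ is continuous, and its image is dense because $\lceil n\lambda\rceil/n\to\lambda$.

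The following is a condensed form of \cite[Proposition 1.8 and Lemma 1.9]{Do}.

\begin{lem}\label{katetov}
Let $G$ be unbounded, let $\lambda\in\QQ_G$, and let $f$ be a rational-valued Kat\v etov function on a finite set $A\subseteq(G,\lambda)$. Then some $\lambda'\in\QQ_G$ agrees with $\lambda$ on $A-A$ and has a point realizing $f$.
\end{lem}
\begin{proof}
Let $(X,d)$ be the metric space obtained by adding to $A$ a point that realizes $f$. Let $m$ and $M$ be its least and greatest non-zero distances. Fix an integer $n\geq M/m+1$, and let $B$ be the set of sums of at most $2n$ elements of $A\cup-A$. As $n!\,G$ is infinite, there is $g\in G$ with $n!\,g\notin\bigcup_{k=1}^n(n!/k)B$. Then $kg\notin B$ for $0<|k|\leq n$. Identify the new point of $X$ with $g$ and set
\[
\lambda'(z)=\min\Big\{M,\ \inf\Big\{\sum_{i=1}^l d(x_i,y_i): z=\sum_{i=1}^l(x_i-y_i),\ x_i\neq y_i\in X\Big\}\Big\},
\]
where $l\geq0$ and $\inf\emptyset=\infty$. This is a rational-valued norm. It suffices to show that $\lambda'(x-y)=d(x,y)$ for $x,y\in X$.

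Otherwise $x-y=\sum_{i=1}^l(x_i-y_i)$ with $\sum_i d(x_i,y_i)<d(x,y)$. Take $l$ minimal. Then $g$ does not occur on the right with both signs, since two such terms could be merged by the triangle inequality in $X$. As $l+1\leq n$, the choice of $g$ forces it to have the same total coefficient on both sides.

If $x,y\in A$, then $g$ does not occur at all, and the triangle inequality for $\lambda$ is violated. In the remaining case we may assume $x=g$ and $y\in A$. Then exactly one term involves $g$, say $g-a$, and the others add up to $a-y$. So $\sum_i d(x_i,y_i)\geq f(a)+\lambda(a-y)\geq f(y)=d(x,y)$, again a contradiction.
\end{proof}

\begin{thm}\label{urythm}
If $G$ is unbounded, then $(G,\lambda)$ is isometric to $\Rat\Ury$ for comeager many $\lambda\in\QQ_G$. Moreover, the conclusions of Theorem \ref{intro1} hold.
\end{thm}
\begin{proof}
Fix a non-empty finite $A\subseteq G$ and $f:A\to\Rat_{>0}$. The set of $\lambda\in\QQ_G$ for which $f$ is either not Kat\v etov or realized is open. To see that it is dense, let $f$ be Kat\v etov for $\lambda$ and let $F\subseteq G$ be finite. Extend $f$ to a Kat\v etov function on $A\cup F\cup\{0\}$ by $x\mapsto\min_{a\in A}(f(a)+\lambda(x-a))$. Lemma \ref{katetov} gives a norm that agrees with $\lambda$ on $F$ and realizes $f$. Intersecting over all $(A,f)$ and using Fact \ref{ury}(a), we get the first assertion. These norms are then dense in $\QQ_G$, hence in $\NN_G$.

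By Fact \ref{ury}(b), $\overline{(G,\lambda)}$ is isometric to $\Ury$ exactly when, for all $(A,f)$ as above and all $n\geq1$, either $f$ is not Kat\v etov or it is realized with error less than $1/n$. These are countably many open conditions on $\lambda\in\NN_G$, and the dense set just found satisfies them.
\end{proof}

\section{Generic norms}
As in \cite{Do}, a norm $\lambda$ on $G$ is \emph{generic} if $\overline{(G,\mu)}$ is isometrically isomorphic to $\overline{(G,\lambda)}$ for comeager many $\mu\in\NN_G$, and $G$ is \emph{infinitely-summed} if $G\cong\bigoplus_\Nat G$.

For any two groups $G$ and $H$, viewed as subgroups of $G\oplus H$, let
\[
r:\NN_{G\oplus H}\to\NN_G\times\NN_H,\qquad r(\nu)=(\nu|_G,\nu|_H).
\]
This map is continuous. It is surjective, because $(\lambda,\mu)$ is the image of the norm $g+h\mapsto\lambda(g)+\mu(h)$.

\begin{prop}\label{glue}
If $\nu\in\NN_{G\oplus H}$ is bounded, then $r$ takes every neighborhood of $\nu$ onto a neighborhood of $r(\nu)$. Consequently, $r$ takes comeager sets to comeager sets.
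\end{prop}
\begin{proof}
Bounded norms are dense, so the second assertion follows from the first and Lemma \ref{category}.

Fix a neighborhood $U(\nu,F,\eps)$. Put $S=\langle F\rangle$ and $M=2\sup\nu+\eps$, and choose an integer $k\geq3M/\eps$. For $(\lambda,\mu)\in\NN_G\times\NN_H$, $g\in G$ and $h\in H$ write
\[
\sigma(g+h)=\lambda(g)+\mu(h),\qquad e(g+h)=|\lambda(g)-\nu(g)|+|\mu(h)-\nu(h)|.
\]
The pairs for which $e<\eps$ on the finite ball $B=\{s\in S:|s|_F\leq k\}$ form an open neighborhood of $r(\nu)$. We fix such a pair and find a preimage of it in $U(\nu,F,\eps)$.

First, $e(s)\leq\eps|s|_F$ for every $s\in S$. This is clear on $B$. Any other $s$ is a sum of at most $2|s|_F/k$ elements of $B$, and $\sigma\leq M$ on $B$, so
\[
e(s)\leq\sigma(s)+2\sup\nu\leq 2M|s|_F/k+M\leq 3M|s|_F/k\leq\eps|s|_F.
\]
Since $|\nu(g)-\nu(h)|\leq\nu(g+h)\leq\nu(g)+\nu(h)$, it follows that for $s=g+h\in S$
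\begin{align}
|\lambda(g)-\mu(h)|&\leq\nu(s)+\eps|s|_F,\label{one}\\
\sigma(s)&\geq\nu(s)-\eps|s|_F.\label{two}
\end{align}
Now define, for $x\in G\oplus H$,
\begin{equation}\label{formula}
\nu'(x)=\inf_{s\in S}\big(\nu(s)+\eps|s|_F+\sigma(x-s)\big).
\end{equation}
This function is symmetric and subadditive, and $\min\{\eps,\sigma\}\leq\nu'\leq\sigma$. So it is a norm.

Let $x\in G$. By \eqref{one}, the term of \eqref{formula} given by $s=g+h$ is at least
\[
\big(\lambda(g)-\mu(h)\big)+\lambda(x-g)+\mu(h)\geq\lambda(x),
\]
and $s=0$ gives exactly $\lambda(x)$. Thus $\nu'|_G=\lambda$, and symmetrically $\nu'|_H=\mu$.

Let $x\in F$. Taking $s=x$ gives $\nu'(x)\leq\nu(x)+\eps$. By \eqref{two} applied to $x-s$, every term of \eqref{formula} is at least
\[
\nu(s)+\nu(x-s)+\eps\big(|s|_F-|x-s|_F\big)\geq\nu(x)-\eps.
\]
Thus $\nu'\in U(\nu,F,\eps)$.
\end{proof}

The estimate $e(s)\leq\eps|s|_F$ plays the role of \cite[Lemma 3.6]{Do}. It is easy here because Lemma \ref{category} lets us work at bounded norms only. Gluing two almost isometric norms by an infimum like \eqref{formula} is a familiar device; see \cite{KuSo} and the proof of \cite[Proposition 3.14]{Do}.

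\begin{lem}\label{dense}
If $G$ is infinitely-summed, then for comeager many $\nu\in\NN_{G\oplus G}$ both summands are dense in $(G\oplus G,\nu)$.
\end{lem}
\begin{proof}
Call the summands $G$ and $H$. By symmetry and the Baire theorem, it suffices to show that for $x\in G\oplus H$ and $\eta>0$ the open set
\[
O=\{\nu:\nu(x-g)<\eta\text{ for some }g\in G\}
\]
is dense. Take a norm $\nu$ and a finite set $F\subseteq G\oplus H$. As $G$ is a direct sum of infinitely many copies of $H$, we can write $G=G'\oplus C$ with $C\cong H$ and $F\subseteq G'\oplus H$. Let $\pi$ be an endomorphism of $G\oplus H$ that is the identity on $G'\oplus H$ and maps $C$ onto $H$. Then $\pi(G)=\pi(G\oplus H)$, so $\pi(x-g)=0$ for some $g\in G$. For $0<t<1$ the norm
\[
\nu_t=(1-t)\,\nu\circ\pi+t\,\nu
\]
agrees with $\nu$ on $F$, and $\nu_t(x-g)=t\,\nu(x-g)$. So $\nu_t\in O$ for small $t$.
\end{proof}

We can now prove Theorem \ref{intro2}.

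\begin{thm}\label{main}
Every infinitely-summed group $G$ has a generic norm.
\end{thm}
\begin{proof}
By Lemma \ref{dense} and Proposition \ref{glue}, comeager many pairs $(\lambda,\mu)\in\NN_G\times\NN_G$ are of the form $r(\nu)$, where both summands are $\nu$-dense. For such a pair, $\overline{(G,\lambda)}$ and $\overline{(G,\mu)}$ are both isometrically isomorphic to $\overline{(G\oplus G,\nu)}$. By the Kuratowski--Ulam theorem, some $\lambda$ forms such a pair with comeager many $\mu$. This $\lambda$ is generic.
\end{proof}

The refinements in \cite[Proposition 3.14 and Corollary 3.15]{Do} for unbounded groups follow as well. We use \cite[Theorem 6.4]{MeTs}: if $G$ is unbounded, then $\overline{(G,\lambda)}$ is extremely amenable for comeager many $\lambda\in\NN_G$.

\begin{cor}\label{cor}
Let $G$ be unbounded and infinitely-summed. Its generic completion is extremely amenable and isometric to $\Ury$. The generic norms that make $G$ isometric to $\Rat\Ury$ are dense in $\NN_G$.
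\end{cor}
\begin{proof}
For the first assertion, intersect three comeager sets. For the second, by Theorem \ref{urythm} it is enough to show that comeager many $\lambda\in\QQ_G$ are generic.

Let $X$ be the Polish space of norms on $G\oplus G$ that are rational on the first summand, with the discrete topology on those values. Bounded rational norms are dense in $X$, since $\min\{\lceil n!\,\nu\rceil/n!,\,n\}\to\nu$. So the proof of Lemma \ref{dense}, with $\nu$ and $t$ rational, works in $X$. The sets $U\cap r^{-1}(W\times\NN_G)$, with $U\subseteq\NN_{G\oplus G}$ and $W\subseteq\QQ_G$ open, are a base of $X$. The image of such a set is $r(U)\cap(W\times\NN_G)$, so by Proposition \ref{glue} the map $r:X\to\QQ_G\times\NN_G$ satisfies the hypotheses of Lemma \ref{category}. Now argue as in Theorem \ref{main}.
\end{proof}

\subsection{All groups with a generic norm}
For Theorem \ref{intro3} we only have to replace Lemma \ref{dense}. We use B.~H.~Neumann's lemma \cite[Lemma 4.1]{Ne}: no group is covered by finitely many cosets of subgroups of infinite index.

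\begin{lem}\label{dense2}
Let $G\leq K$, and suppose that $kG$ is infinite whenever $k\geq1$ and $kK\neq0$. Then $G$ is dense in $(K,\nu)$ for comeager many $\nu\in\NN_K$.
\end{lem}
\begin{proof}
Given $x\in K$ and a neighborhood $U(\nu,F,\eps)$, it suffices to find $\nu'$ in it and $g\in G$ with $\nu'(x-g)\leq\eps$. Choose $n\geq1$ with $\nu\leq n\eps$ on $F$, and put $B=\{s\in\langle F\rangle:|s|_F\leq n\}$.

For $b\in B\setminus\{0\}$ and $0<|k|\leq n$, the set $\{g\in G:k(x-g)=b\}$ is either empty or a coset of $\{g\in G:kg=0\}$. In the latter case $kK\neq0$, so this subgroup has infinite index in $G$. By Neumann's lemma there is $g\in G$ such that $z=x-g$ satisfies $kz\notin B\setminus\{0\}$ for all $|k|\leq n$. Define a norm on $K$ by
\[
\nu'(y)=\min\big\{n\eps,\ \inf\{\nu(s)+\eps|s|_F+\eps|k|:y=s+kz,\ s\in\langle F\rangle,\ k\in\Int\}\big\}.
\]
Then $\nu'(z)\leq\eps$, and $\nu'\leq\nu+\eps$ on $F$. Suppose that $y\in F$ and $y=s+kz$ with $\nu(s)+\eps|s|_F+\eps|k|<\nu(y)$. Then $|s|_F<n$ and $|k|<n$, so $kz=y-s\in B$. Hence $kz=0$ and $s=y$, which is absurd. Therefore $\nu'\geq\nu$ on $F$.
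\end{proof}

\begin{proof}[Proof of Theorem \ref{intro3}]
Let $G$ and $H$ satisfy the stated condition and have the same exponent. Lemma \ref{dense2} applies to both summands of $G\oplus H$. By Proposition \ref{glue}, comeager many pairs in $\NN_G\times\NN_H$ have isometrically isomorphic completions. For $H=G$ this gives a generic norm, as in Theorem \ref{main}. For general $H$, one of these pairs consists of two generic norms, so the generic completions of $G$ and $H$ coincide.

Conversely, let $kG$ be finite and non-trivial. By continuity, $k\overline{(G,\lambda)}=kG$ for every norm $\lambda$. So $m(\lambda)=\max\lambda(kG)$ is an invariant of the completion. The function $m$ is continuous and positive, and $m(t\lambda)=t\,m(\lambda)$ for $t>0$. Hence $\{m<1\}$ and $\{m>1\}$ are non-empty open sets. Every comeager set meets both, so no norm is generic.
\end{proof}

By \cite[Theorem 3.2]{CoLu}, the generic completion of $\bigoplus_\Nat\Int/N\Int$, for $N\geq2$, is the group $\Gr_\infty(N)$ of \cite{Ni}, and that of $\bigoplus_\Nat\Rat/\Int$ is Shkarin's group $\Gr_\infty(0)$. The latter identification is also \cite[Corollary 3.17]{Do}. Combining this with Theorem \ref{intro3}, we can name every generic completion.

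\begin{cor}
If a non-trivial countable abelian group of exponent $N\in\{0,2,3,\ldots\}$ has a generic norm, then its generic completion is $\Gr_\infty(N)$.
\end{cor}

\section{Problems}
Doucha \cite{Do} asks whether a countable non-abelian group can have a generic bi-invariant metric. One could try the method above with the free product in place of the direct sum. However, Proposition \ref{glue} relies on the finiteness of balls, which generally fails for conjugation-invariant word norms.

\begin{question}
For which countable groups $\Gamma$ does restriction to the two free factors take comeager sets of bi-invariant metrics on $\Gamma*\Gamma$ to comeager sets of pairs of bi-invariant metrics on $\Gamma$?
\end{question}

\end{document}
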